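\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\K}{\mathbf{K}}
\newcommand{\pb}{\overline{p}}
\newcommand{\OK}{$\Omega^F$-$\mathbf{K}$}

\begin{document}

\title{Manipulation of positional social choice correspondences\\ under winner information: a complete classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider individuals who compare sets of alternatives by the Kelly extension rule and who know only the set of winners. Berzi, Bubboloni and Gori proved that, in this setting, unanimous positional social choice correspondences are manipulable when there are at least three alternatives and four individuals. We determine exactly which positional social choice correspondences are manipulable, for every scoring vector, every number of alternatives and every number of individuals. We also solve the same problem under complete information. As a consequence, with $n\ge 3$ alternatives and at least $\max\{n,4\}$ individuals, every positional social choice correspondence other than negative plurality is manipulable under winner information. This bound is optimal for every $n$.
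\end{abstract}

\section{Introduction}

Suppose that the members of a group rank some alternatives, and that a social choice correspondence ({\sc scc}) turns their rankings into a nonempty set of winners. By the theorem of Gibbard (1973) and Satterthwaite (1975), a non-dictatorial {\sc scc} that always selects a single winner, and has at least three possible outcomes, sometimes rewards an individual for lying. That conclusion concerns procedures without ties and individuals who know all the other rankings. Both assumptions can be relaxed.

If ties are allowed, one has to say how individuals compare sets. Under the cautious rule of Kelly (1977), a set is better than a different one when none of its elements is worse than an element of the latter. Some interesting {\sc scc}s are strategy-proof in this sense (Brandt 2015). If information is incomplete, one can require a lie to be at least as good as the truth in all the situations that the individual considers possible, and better in one of them. For single-valued procedures, this notion was studied by Conitzer et al.\ (2011), Reijngoud and Endriss (2012), Endriss et al.\ (2016) and Gori (2021), among others. A natural case is winner information, where the individual knows only the outcome of sincere voting. Reijngoud and Endriss (2012, Theorem 3) show that this is enough to manipulate unanimous positional rules with a fixed tie-breaking order.

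Berzi et al.\ (2025) combine the two relaxations. They prove that two properties, weak set-monotonicity and upward sensitivity, together imply manipulability under winner information and the Kelly extension rule. They use this criterion to show that every unanimous positional {\sc scc} is manipulable when there are at least three alternatives and four individuals. They also settle the Borda, plurality and negative plurality {\sc scc}s. They leave open the other non-unanimous positional {\sc scc}s, such as $k$-approval, and the other unanimous ones with two or three individuals, remarking that arithmetical difficulties seem to put a complete analysis out of reach. We are not aware of later progress on these cases.

In this paper, we carry out the complete analysis. Our main result (Theorem \ref{main}) is a necessary and sufficient condition for manipulability, with no restriction on the scoring vector or on the number of individuals. Unless there are exactly three alternatives and three individuals, the answer depends on the scoring vector only through the pattern of equalities among its entries. For most non-unanimous rules it is given by a single inequality. We also characterize the positional {\sc scc}s that are strategy-proof under complete information (Theorem \ref{complete}). We then find the optimal number of individuals from which on only negative plurality can avoid manipulation (Corollary \ref{threshold}). The proofs of the two theorems are in the Appendix.

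\section{Social choice correspondences}

Let $A=\{1,\dots,n\}$ be the set of alternatives and $I=\{1,\dots,m\}$ the set of individuals, where $n\ge 3$ and $m\ge 2$.\footnote{With two alternatives, every positional {\sc scc} is the simple majority rule, which cannot be manipulated in any of the senses considered here.} We write $\mathcal L(A)$ for the set of linear orders on $A$, and $[x_1,\dots,x_n]$ for the order that ranks $x_j$ in position $j$. A {\sc scc} $F$ assigns a nonempty subset $F(p)$ of $A$ to each $p\in\mathcal L(A)^I$. Given $i\in I$, $\pb\in\mathcal L(A)^{I\setminus\{i\}}$ and $q\in\mathcal L(A)$, we denote by $(\pb,q[i])$ the element of $\mathcal L(A)^I$ in which $i$ reports $q$ and the others report $\pb$.

A scoring vector is a vector $w\in\mathbb R^n$ with $w_1\ge\dots\ge w_n$ and $w_1>w_n$. Under the $w$-positional {\sc scc}, an alternative earns $w_j$ points from each individual who ranks it in position $j$, and the alternatives with the highest total are selected. We associate with $w$ the integers
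\[
k=|\{j:w_j=w_1\}|,\qquad t=n-k,
\]
and, when $t\ge 2$,
\[
s=|\{j:w_j<w_{k+2}\}|,\qquad
\delta=\begin{cases}1&\text{if }w_{k+1}>w_{k+2},\\ 0&\text{if }w_{k+1}=w_{k+2}.\end{cases}
\]
When $n=3$, we also set $\lambda=(w_2-w_3)/(w_1-w_3)$.

The $w$-positional {\sc scc} is unanimous, that is, it selects only $x$ whenever everybody ranks $x$ first, exactly when $k=1$. If $w_2=w_n$, it is the plurality {\sc scc} $PL$. If $t=1$, it is the negative plurality {\sc scc} $NP$. If $w_{k+1}=w_n$, it is the $k$-approval {\sc scc}.

\section{Extension rules and manipulation}

An extension rule $\mathbf E$ assigns to each $q\in\mathcal L(A)$ a relation $\succeq_{\mathbf E(q)}$ on the nonempty subsets of $A$ that agrees with $q$ on singletons. Its strict part is denoted by $\succ_{\mathbf E(q)}$. The Kelly extension rule $\K$ is defined by letting $C\succeq_{\K(q)}B$ if $C=B$, or if $x\succeq_q x'$ for all $x\in C$ and $x'\in B$. This relation is antisymmetric.

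The next definition contains the two special cases of Definition 4 in Berzi et al.\ (2025) that we need. The symbol $\Omega^F$ stands for winner information.

\begin{definition}
Let $F$ be a {\sc scc} and $\mathbf E$ be an extension rule.
\begin{itemize}
\item $F$ is $\mathbf E$-manipulable if $F(\pb,q'[i])\succ_{\mathbf E(q)}F(\pb,q[i])$ for some $i$, $q$, $q'$ and $\pb$.
\item $F$ is $\Omega^F$-$\mathbf E$-manipulable if there are $i$, $q$, $q'$ and $B\subseteq A$ such that $F(\pb,q'[i])\succeq_{\mathbf E(q)}B$ for every $\pb$ with $F(\pb,q[i])=B$, and the preference is strict for at least one such $\pb$.
\end{itemize}
The negations of these properties are called $\mathbf E$-strategy-proofness and $\Omega^F$-$\mathbf E$-strategy-proofness.
\end{definition}

Clearly, $\Omega^F$-$\mathbf E$-manipulability implies $\mathbf E$-manipulability. We use the following known results.

\begin{theorem}[Berzi et al.\ 2025, Theorems 15, 17 and 18]\label{known}
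Let $F$ be the $w$-positional {\sc scc}.
\begin{itemize}
\item[$(i)$] If $k=1$ and $m\ge4$, then $F$ is \OK-manipulable.
\item[$(ii)$] If $w_2=w_n$ and $m\le 3$, then $F$ is $\K$-strategy-proof.
\item[$(iii)$] If $t=1$, then $F$ is \OK-manipulable if and only if $n=3$ and $3$ does not divide $m-1$.
\end{itemize}
\end{theorem}

\section{Main results}

\subsection{Winner information}

The four parts of the next theorem cover all the possible values of $n$, $m$ and $w$. Part $(ii)$ is Theorem \ref{known}$(iii)$, repeated so that the list is complete.

\begin{theorem}\label{main}
Let $F$ be the $w$-positional {\sc scc}.
\begin{itemize}
\item[$(i)$] Assume that $k=1$. Then $F$ is \OK-strategy-proof if and only if $w_2=w_n$ and $m\le3$, or $n=m=3$ and $\lambda\notin[\frac12,\frac23]$.
\item[$(ii)$] Assume that $t=1$. Then $F$ is \OK-manipulable if and only if $n=3$ and $3$ does not divide $m-1$.
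\item[$(iii)$] Assume that $k,t\ge2$ and $m=2$. Then $F$ is \OK-manipulable if and only if $t\ge k-1$.
\item[$(iv)$] Assume that $k,t\ge 2$ and $m\ge3$. Then $F$ is \OK-manipulable if and only if
\begin{equation}\label{star}
(m-1)(t+s)\ge 2k+\delta
\end{equation}
or one of the following conditions holds:
\begin{itemize}
\item[{\rm(E1)}] $m=3$, $t=k-1$ and $s=0$;
\item[{\rm(E2)}] $m=3$, $t=k-1$, $s=\delta=1$ and $k\in\{4,5\}$;
\item[{\rm(E3)}] $m=3$, $t=k=2$ and $\delta=1$.
\end{itemize}
\end{itemize}
\end{theorem}

Inequality \eqref{star} has a simple meaning. An individual cannot add points to any of her first $k$ alternatives, so she can help a candidate only if she ranks it lower. The inequality says that the others are numerous enough to make such a candidate competitive. When it fails, she can gain only by demoting some winner. Most of the proof consists in showing that this is too risky, except under (E1)--(E3).

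These exceptions also show that the criterion of Berzi et al.\ (2025, Theorem 14) is not a necessary condition, even for positional {\sc scc}s. Upward sensitivity requires that a losing alternative can be made a winner by exchanging two consecutive alternatives ranked above a unique winner. The two positions must carry different scores, so the individual ranks that winner in position $k+2$ or lower. By Lemma \ref{count} below, this is impossible when \eqref{star} fails, as it does under (E1)--(E3).

\subsection{Complete information}

The next result tells which of the \OK-strategy-proof {\sc scc}s in Theorem \ref{main} remain strategy-proof when individuals know the preferences of the others.

\begin{theorem}\label{complete}
The $w$-positional {\sc scc} is $\K$-strategy-proof if and only if one of the following conditions holds:
\begin{itemize}
\item $mt\le n-2$;
\item $w_2=w_n$ and $m\le 3$;
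\item $n=m=3$ and $\lambda<\frac12$.
\end{itemize}
\end{theorem}

\subsection{Some consequences}

We first obtain the optimal bound under which unanimity can be dropped from Theorem \ref{known}$(i)$.

\begin{corollary}\label{threshold}
If $m\ge\max\{n,4\}$, then every positional {\sc scc} $F\neq NP$ is \OK-manipulable. For every $n\ge3$, this is false when $m=\max\{n,4\}-1$.
\end{corollary}

\begin{proof}
Since $F\ne NP$, we have $t\ge2$. If $k=1$, apply Theorem \ref{main}$(i)$. If $k\ge2$, then $(m-1)(t+s)\ge 2(n-1)>2k+1$, and Theorem \ref{main}$(iv)$ applies.

For the second statement, take $PL$ if $n\le 4$. If $n\ge5$, take $w=(2,\dots,2,1,0)$. Then $k=n-2$, $t=2$, $s=0$ and $\delta=1$, so \eqref{star} fails for $m=n-1\ge4$.
\end{proof}

Thus, for $m\ge n\ge4$, negative plurality is the only \OK-strategy-proof positional {\sc scc}. Setting $s=\delta=0$ in Theorem \ref{main}, we get a full description of $k$-approval.

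\begin{corollary}
Let $F$ be the $k$-approval {\sc scc}, with $2\le k\le n-2$. Then $F$ is \OK-manipulable if and only if $(m-1)(n-k)\ge2k$, or $m\le3$ and $n\ge2k-1$.
\end{corollary}

Finally, adding an individual can restore strategy-proofness. For instance, the {\sc scc} $F$ defined by $w=(2,2,2,1,0)$ is \OK-manipulable for every $m\ge 2$ except $m=4$.

\section{Conclusion}

Theorems \ref{main} and \ref{complete} decide, for every positional {\sc scc}, whether it can be manipulated in the sense of Kelly under winner information, only with more information, or not at all. The same question can be asked for other extension rules.

Consider the Fishburn extension rule $\mathbf F$. Here $C\succeq_{\mathbf F(q)}B$ means that $x\succeq_q x'$ for all $(x,x')$ in $((C\setminus B)\times B)\cup(C\times(B\setminus C))$. Our results give the answer when individuals are numerous enough.

\begin{proposition}
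Assume that $m\ge\max\{n,4\}$. A positional {\sc scc} $F$ is $\Omega^F$-$\mathbf F$-strategy-proof if and only if $F=NP$ and $n$ divides $m-1$.
\end{proposition}

\begin{proof}
The relation $\mathbf F(q)$ is antisymmetric and contains $\K(q)$. Hence Corollary \ref{threshold} implies that every positional $F\ne NP$ is $\Omega^F$-$\mathbf F$-manipulable. Berzi et al.\ (2025, Proposition 20) prove that $NP$ is $\Omega^{NP}$-$\mathbf F$-manipulable when $n$ does not divide $m-1$.

Assume now that $F=NP$ and $n$ divides $m-1$. Consider an individual with preferences $q=[1,\dots,n]$ who knows that the outcome is $B$. She can change the outcome only by a report that does not rank $n$ last. If $n\in B$, such a report always yields $\{n\}$, which is never strictly better than $B$.

If $n\notin B$, we choose the preferences of the others as follows. If $|B|=n-1$, each alternative is ranked last by $(m-1)/n$ of them. If $|B|\le n-2$, the set of their last alternatives is $A\setminus(B\cup\{n\})$, which is possible because $m-1\ge n$. In both cases the sincere outcome is $B$, while the false report yields a set $C$ containing $n$. Thus $C\not\succeq_{\mathbf F(q)}B$.
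\end{proof}

We leave open the classification under the Fishburn extension rule for $m<\max\{n,4\}$.

\section*{Appendix}
\renewcommand{\thesubsection}{\Alph{subsection}}
\setcounter{subsection}{0}

Throughout the appendix, $F$ is the $w$-positional {\sc scc}. Since $F$ treats all individuals and all alternatives symmetrically, we may assume that the deviating individual is $m$ and that her preferences are $q=[1,\dots,n]$. Her report is denoted by $q'$. The other $r=m-1$ individuals are called \emph{opponents}, and a \emph{profile} is a list of their preferences.

\subsection{Penalties and tokens}

The \emph{penalty} of position $j$ is $v_j=w_1-w_j$. Let $T=\{1,\dots,k\}$, so that $v_j=0$ exactly when $j\in T$. If $t\ge2$, we set
\[
y=k+1,\qquad \alpha=v_{k+1},\qquad\beta=v_{k+2},\qquad E=\{x\in A: x\ge k+2,\ v_x=\beta\}.
\]
Thus $0<\alpha\le\beta$, and $\delta=1$ exactly when $\alpha<\beta$. Moreover, $|E|=t-s-1$.

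Each opponent owns $t$ \emph{tokens}, one of value $v_j$ for each position $j>k$. She gives that token to the alternative she ranks in position $j$, and she \emph{spares} the other $k$ alternatives. Every assignment of her tokens to $t$ distinct alternatives arises from some linear order, so we can define profiles by assigning tokens.

If $t\ge 2$, a token is \emph{large} if its value exceeds $\beta$, and \emph{small} otherwise. Each opponent has $s$ large tokens and $t-s\ge2$ small ones. If $\delta=1$, her small tokens are one $\alpha$-token and $|E|$ $\beta$-tokens.

Given a profile, let $c(x)$ be the total value of the tokens received by $x$. Let $v'_x$ be the penalty of the position of $x$ in $q'$, and set
\[
\pi(x)=v_x+c(x),\qquad \pi'(x)=v'_x+c(x).
\]
The outcome under $q$ consists of the minimizers of $\pi$, called \emph{winners}. The outcome under $q'$ consists of the minimizers of $\pi'$, called \emph{new winners}. We call $\min\pi$ the \emph{level} of the profile. Note that
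\begin{equation}\label{top}
\pi'(x)\ge\pi(x)\qquad\text{for all }x\in T.
\end{equation}

Let $\omega_B$ be the set of profiles whose set of winners is $B$. Consider a profile in $\omega_B$ whose set of new winners is $C\ne B$. We call it \emph{favourable} if $\max C\le\min B$, and \emph{harmful} otherwise. These two cases correspond to $C\succ_{\K(q)}B$ and $C\not\succeq_{\K(q)}B$. Hence $F$ is $\K$-manipulable if and only if some $q'$ has a favourable profile. It is \OK-manipulable if and only if, for some $q'$ and $B$, the set $\omega_B$ contains a favourable profile and no harmful one.

We start with two sufficient conditions for manipulability. Promoting an alternative ranked above a unique winner is the idea behind Theorem 3 in Reijngoud and Endriss (2012) and Theorem 14 in Berzi et al.\ (2025). The latter paper also promotes one of two tied winners, in the case of five individuals, and demotes one of two tied winners, in the analysis of Borda and negative plurality.

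\begin{lemma}\label{promote}
Let $\pb\in\omega_B$, where $B\cap T=\varnothing$. Assume that $|B|\ge2$, or that $B=\{z\}$ and $c(x)\le\pi(z)$ for some $x$ with $k<x<z$. Then $F$ is \OK-manipulable.
\end{lemma}

\begin{proof}
If $|B|\ge 2$, set $x=\min B$. In both cases, obtain $q'$ from $q$ by exchanging $1$ and $x$. At every profile, passing from $\pi$ to $\pi'$ lowers the value at $x$ by $v_x>0$, raises the value at $1\notin B$, and changes nothing else.

If $|B|\ge2$, then $x$ is the only new winner at every profile in $\omega_B$. If $B=\{z\}$, the new winners lie in $\{x,z\}$ at every profile in $\omega_B$. They include $x$ at $\pb$, because $\pi'(x)=c(x)\le\pi(z)$.
\end{proof}

\begin{lemma}\label{demote}
Assume that $k\ge2$, $t\ge k-1$, and every profile in $\omega_T$ has level $0$. Then $F$ is \OK-manipulable.
\end{lemma}

\begin{proof}
The set $\omega_T$ contains the profile in which all opponents report $q$. Let $q'=[1,k+1,\dots,n,2,\dots,k]$. Since $t\ge k-1$, we have $v'_x>0$ for $2\le x\le k$. At a profile in $\omega_T$, all opponents spare exactly $T$, so $c(x)>0$ for $x>k$. Hence $\pi'$ vanishes only at $1$, and the profile is favourable.
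\end{proof}

The next two lemmas help to produce harmful profiles.

\begin{lemma}\label{basic}
Let $\pb\in\omega_B$ have level $\mu$, where $B\cap T\neq\varnothing$. Set $a=\min B$ and $U=\{u\in A\setminus T:v'_u=0\}$.
\begin{itemize}
\item[$(i)$] If $\pb$ is favourable, then $v'_x>v_x$ for all $x\in B\setminus\{a\}$. In particular, $|B|\le t+1$, no $x\in B$ has $v_x=v_n$, $U\cap B=\varnothing$, and $|U|\ge|B\cap T|-1$.
\item[$(ii)$] If $\pi'(g)\le\mu$ for some $g\notin T\cup B$, then $\pb$ is harmful.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Let $b$ be a new winner and $x\in B\setminus\{a\}$. Then $b\le a\le k$, and $x$ is not a new winner. By \eqref{top}, $\pi'(x)>\pi'(b)\ge\mu=\pi(x)$, that is, $v'_x>v_x$. The other claims follow because $q'$ has $t$ positions of positive penalty and $|U|=|\{x\in T:v'_x>0\}|$.

$(ii)$ By \eqref{top}, $\pi'(g)\le\pi'(x)$ for all $x\in T$. Hence either $g$ is a new winner or no new winner lies in $T$. In both cases, the set $C$ of new winners satisfies $C\ne B$ and $\max C>k\ge a$.
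\end{proof}

Let $\pb\in\omega_B$ have level $\mu$. Suppose that $g\notin B$ receives a token from an opponent who spares some alternative $\ell\notin B$. We \emph{relieve} $g$ of that token by moving it to $\ell$. This leaves $\pi$ unchanged on $B$ and lowers it only at $g$. So the profile stays in $\omega_B$, with level $\mu$, as long as $\pi(g)>\mu$. An opponent certainly spares an alternative outside $B$ if $|B|<k$. The same is true if $|B|=k$ and she gives a token to an element of $B$.

\begin{lemma}\label{relieve}
Let $\pb\in\omega_B$ have level $\mu$, where $B\cap T\ne\varnothing$. Assume that every opponent spares an alternative outside $B$, and that $v'_g\le\mu<v_g$ for some $g\in A$. Then $\omega_B$ contains a harmful profile.
\end{lemma}

\begin{proof}
Since $v_g>\mu$, we have $g\notin T\cup B$. Relieve $g$ of all its tokens and apply Lemma \ref{basic}$(ii)$.
\end{proof}

The last lemma of this section explains why only the two smallest positive penalties matter when \eqref{star} fails.

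\begin{lemma}\label{count}
Assume that $t\ge2$ and \eqref{star} fails. Let $\pb\in\omega_B$ have level $\mu$. Then $\mu\le\beta$. If moreover $B\cap T=\varnothing$, then $\mu<\beta$, $B=\{y\}$ and $\delta=1$.
\end{lemma}

\begin{proof}
Give weight $2$ to large tokens and weight $1$ to small ones. The total weight is $r(t+s)$. Suppose that $\pi(x)>\beta$ for all $x\in T$ and that $\pi(y)\ge\beta$. Then each element of $T$ receives weight at least $2$, and $y$ receives weight at least $\delta$. This gives \eqref{star}, a contradiction.

Therefore $\pi(x)\le\beta$ for some $x\in T$, or $\pi(y)<\beta$. In both cases $\mu\le\beta$, and $\mu<\beta$ if $B\cap T=\varnothing$. Since $v_x\ge\beta$ for all $x>y$, the remaining claims follow.
\end{proof}

\subsection{The unanimous case}

In this section $k=1$, so that $\alpha=v_2$ and $\beta=v_3$.

\begin{proposition}\label{un23}
Assume that $k=1$ and $w_2>w_n$. If $m=2$, or if $m=3$ and $n\ge4$, then $F$ is \OK-manipulable.
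\end{proposition}

\begin{proof}
Assume first that $m=2$ and $v_n>\beta$, so that $n\ge4$. Let the opponent report $[3,4,2,5,\dots,n,1]$, which means $[3,4,2,1]$ if $n=4$. Then $\pi(3)=c(2)=\beta$, and $\pi(x)>\beta$ for all $x\ne3$. Lemma \ref{promote} applies with $z=3$ and $x=2$.

Assume next that $m=2$ and $v_n=\beta$. Then $v=(0,\alpha,\beta,\dots,\beta)$ with $\alpha<\beta$. Let $B=\{1,2\}$, and note that the report $[2,1,3,\dots,n]$ belongs to $\omega_B$. Take any profile in $\omega_B$, and let $x$ be the first alternative of the opponent. If $x=1$, then $\pi(1)=0<\pi(2)$. If $x\ge3$, then one of $1$ and $2$ receives a $\beta$-token, while $\pi(x)=\beta$. Both cases are impossible in $\omega_B$, so $x=2$. Hence $c(1)=\pi(2)=\alpha$, and $c(z)=\beta$ for $z\ge3$. If $q'$ exchanges $2$ and $3$, then $\pi'(1)=\alpha$ and $\pi'\ge\beta$ elsewhere. Thus every profile in $\omega_B$ is favourable.

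Assume finally that $m=3$ and $n\ge4$. Let the opponents report $[3,4,2,5,\dots,n,1]$ and $[2,3,\dots,n,1]$. Then $\pi(2)=\pi(3)=\alpha+\beta$. Moreover, $\pi(1)=2v_n>\alpha+\beta$, and $\pi(x)\ge\beta+2\alpha$ for $x\ge4$. Lemma \ref{promote} applies with $B=\{2,3\}$.
\end{proof}

\begin{proposition}\label{un33}
Assume that $n=m=3$ and $0<\lambda<1$.
\begin{itemize}
\item[$(i)$] If $\frac12\le\lambda\le\frac23$, then $F$ is \OK-manipulable.
\item[$(ii)$] If $\lambda<\frac12$, then $F$ is $\K$-strategy-proof.
\item[$(iii)$] If $\lambda>\frac23$, then $F$ is $\K$-manipulable and \OK-strategy-proof.
\end{itemize}
\end{proposition}

\begin{proof}
We have $v=(0,\alpha,\beta)$ with $\alpha<\beta$, and $\lambda=1-\alpha/\beta$. The three cases are therefore $2\alpha\le\beta\le3\alpha$, $\beta<2\alpha$ and $\beta>3\alpha$.

In the first case, let both opponents report $[3,2,1]$. Then $\pi=(2\beta,3\alpha,\beta)$ and $c(2)=2\alpha\le\pi(3)$. The set of winners is $\{3\}$ or $\{2,3\}$, and Lemma \ref{promote} gives $(i)$.

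Assume from now on that $\beta\notin[2\alpha,3\alpha]$, and let $\pb\in\omega_B$ be favourable for some $q'$. Both $\pi$ and $\pi'$ have average $\alpha+\beta$. Clearly $B\ne\{1\}$, and $\{1,3\}\not\subseteq B$ by Lemma \ref{basic}$(i)$. In particular $B\neq A$, so the level is less than $\alpha+\beta$. Three possibilities remain.
\begin{itemize}
\item Suppose that $3\in B$. Then $c(3)=0$, the level is $\beta$, and both opponents rank $3$ first. Since $\pi'(1)\ge\pi(1)>\beta\ge\pi'(3)$, alternative $1$ is not a new winner. So $2$ must be one, and
\[
c(2)\le\pi'(2)\le\pi'(3)\le\beta\le\pi(2)=\alpha+c(2).
\]
As $2$ receives two tokens, $c(2)\le\beta$ forces $c(2)=2\alpha$. Hence $2\alpha\le\beta\le3\alpha$, a contradiction.
\item Suppose that $B=\{1,2\}$. Then $c(1)=\alpha+c(2)<\alpha+\beta$, so $2$ receives no $\beta$-token. If $1$ receives a $\beta$-token, then $\beta=c(1)\in\{\alpha,2\alpha,3\alpha\}$, which is excluded. Otherwise $1$ receives one more $\alpha$-token than $2$. There are only two such tokens, so $1$ receives one token and $2$ receives none. But then both opponents rank $2$ first, and $1$ receives two tokens, a contradiction.
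\item Suppose that $B=\{2\}$. Then $1$ is a new winner and $3$ is not, so $c(1)\le\pi'(1)<\alpha+\beta$. Moreover, $v'_2+c(2)\ge\pi'(1)\ge c(1)>\alpha+c(2)$. Hence $v'_2=\beta$ and $v'_3\le\alpha$. If $\beta<2\alpha$, then $c(1)<\alpha+\beta$ gives $c(1)\le2\alpha$, and so $c(2)=0$. Both opponents then rank $2$ first, and $\pi'(1)\ge2\alpha>\beta=\pi'(2)$, a contradiction.
\end{itemize}
Thus a favourable profile can exist only if $\beta>3\alpha$, $B=\{2\}$, $v'_2=\beta$ and $v'_3\le\alpha$. This proves $(ii)$.

Let $\beta>3\alpha$. If both opponents report $[2,3,1]$, then $\pi=(2\beta,\alpha,\beta+2\alpha)$, so the profile is in $\omega_{\{2\}}$. For every $q'$ as above, $\pi'(3)\le3\alpha<\beta=\pi'(2)<\pi'(1)$, so the profile is harmful. Hence $F$ is \OK-strategy-proof. On the other hand, if both opponents report $[2,1,3]$ and $q'=[1,3,2]$, then $\pi=(2\alpha,\alpha,3\beta)$ and $\pi'=(2\alpha,\beta,\alpha+2\beta)$. This profile is favourable, which proves $(iii)$.
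\end{proof}

\subsection{Manipulability in the non-unanimous case}

In this section, we assume that $k,t\ge2$.

\begin{proposition}\label{suff}
Assume that $m\ge3$ and \eqref{star} holds, or that $m=2$ and $s\ge k$. Then $F$ is \OK-manipulable.
\end{proposition}

\begin{proof}
Denote by $(j,h)$ the token of opponent $j$ attached to position $h$. If $\delta=1$, we reserve the $\beta$-token $(1,k+2)$. A \emph{bundle} is either a single large token, or a pair of small tokens of different opponents at least one of which has value $\beta$. Every bundle has total value greater than $\beta$.

We claim that there are $k$ disjoint bundles of unreserved tokens. If $m=2$, this follows from $s\ge k$. Let $m\ge3$. List the small tokens by position and, within each position, by opponent. Since $r\ge2$, consecutive tokens in the list have different owners. If $\delta=0$, pair the first token with the second, the third with the fourth, and so on. If $\delta=1$, first pair $(j,k+1)$ with $(j+1,k+2)$ for $1\le j<r$. Then pair off consecutively the list formed by $(r,k+1)$ followed by the small tokens with position at least $k+3$. In both cases, at most one unreserved small token is left over. Counting also the large tokens, we get
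\[
rs+\left\lfloor\frac{r(t-s)-\delta}{2}\right\rfloor=\left\lfloor\frac{r(t+s)-\delta}{2}\right\rfloor\ge k
\]
disjoint bundles, as claimed.

Give one bundle to each element of $T$, and give the reserved token, if any, to $y$. Let $z=k+2$. Since $n-2\ge t$, each opponent can give her remaining tokens to distinct alternatives outside $\{y,z\}$ that have no token of hers yet. In the resulting profile, $\pi>\beta$ on $T$, $\pi\ge\beta$ everywhere, and $\pi(z)=\beta$. So $z$ is a winner and no winner lies in $T$. Since $k<y<z$ and $c(y)\le\beta$, Lemma \ref{promote} applies.
\end{proof}

\begin{proposition}\label{two}
If $m=2$ and $t\ge k-1$, then $F$ is \OK-manipulable.
\end{proposition}

\begin{proof}
By Lemma \ref{demote}, we may assume that some profile in $\omega_T$ has level $\mu>0$. The opponent then gives a token of value $\mu$ to each of the $k\ge2$ elements of $T$. At most one of her tokens has value less than $\beta$, so $\mu\ge\beta$. Each of the $k$ alternatives $x$ that she spares lies outside $T$, and thus satisfies $v_x=\pi(x)>\beta$. Hence $s\ge k$, and Proposition \ref{suff} applies.
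\end{proof}

\begin{proposition}\label{exc}
If one of {\rm(E1)}, {\rm(E2)} and {\rm(E3)} holds, then $F$ is \OK-manipulable.
\end{proposition}

\begin{proof}
In all three cases $r=2$ and \eqref{star} fails. By Lemma \ref{count}, every level is at most $\beta$.

Assume (E1) or (E2), so that $k=t+1\ge3$. By Lemma \ref{demote}, it suffices to show that no profile in $\omega_T$ has level $\mu>0$. If $0<\mu<\beta$, then $\delta=1$ and each element of $T$ receives an $\alpha$-token. This is impossible, since there are only two such tokens. Suppose that $\mu=\beta$. Each element of $T$ receives a token. So does each of the $t-s$ alternatives $x\notin T$ with $v_x\le\beta$, because it is not a winner. Hence $k+t-s\le2t$, that is, $s\ge1$. This rules out (E1). Under (E2) equality holds, so each element of $T$ receives exactly one token, which must be a $\beta$-token. But there are only $2|E|=2k-6<k$ of them.

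Assume (E3), so that $v=(0,0,\alpha,\beta)$ with $\alpha<\beta$. Let $B=\{1,3\}$. If both $\beta$-tokens go to $2$ and the $\alpha$-tokens go to $1$ and $4$, then $\pi=(\alpha,2\beta,\alpha,\alpha+\beta)$. Thus $\omega_B\ne\varnothing$.

Take any profile in $\omega_B$, with level $\mu$, and suppose that $c(3)>0$. Since $\mu\le\beta$, alternative $3$ receives an $\alpha$-token, and $\mu\ge2\alpha$. Only one other $\alpha$-token exists, so $1$ receives a $\beta$-token and $\mu=\beta$. Then $2$ needs two tokens and $4$ needs one. This makes five tokens in all, a contradiction.

Hence $c(3)=0$ and $\mu=\alpha$, so $1$ receives exactly one token. The opponent who does not own that token spares $1$ and $3$, so $c(4)>0$. For $q'=[1,2,4,3]$, we get $\pi'(1)=\alpha$ and $\pi'>\alpha$ elsewhere. Thus every profile in $\omega_B$ is favourable.
\end{proof}

\subsection{Strategy-proofness in the non-unanimous case}\label{sp}

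In this section, we assume that $k,t\ge2$, $m\ge3$, and \eqref{star} fails. We fix $q'$, $B$ and a favourable profile $\pb\in\omega_B$, and we look for a harmful profile in $\omega_B$. Let $\mu$ be the level of $\pb$, so that $\mu\le\beta$ by Lemma \ref{count}. We set $a=\min B$ and $U=\{u\in A\setminus T:v'_u=0\}$.

\begin{lemma}\label{pure}
If $B\cap T=\varnothing$ or $B\subsetneq T$, then $\omega_B$ contains a harmful profile.
\end{lemma}

\begin{proof}
Assume that $B\cap T=\varnothing$. By Lemma \ref{count}, $B=\{y\}$ and $\alpha\le\mu<\beta$. Since $\pb$ is favourable, some $x\in T$ is a new winner. By \eqref{top}, $\pi'(y)\ge\pi'(x)>\mu=\pi(y)$, so $v'_y>\alpha$. There are $k+1$ positions of penalty at most $\alpha$, so $v'_g\le\alpha$ for some $g>y$.

Since $|B|<k$ and $v_g\ge\beta>\mu$, we can relieve $g$ of all its tokens and stay in $\omega_B$ with level $\mu$. In the resulting profile $\pi'(g)\le\alpha\le\mu$, while $\pi'>\mu$ on $T\cup\{y\}$. So this profile is harmful.

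Assume that $B\subsetneq T$. The new winners at $\pb$ lie in $T$. If $U$ were empty, then $\pi'=\pi$ on $T$ and the set of new winners would be $B$. So there is $u\in U$. Each element of $T\setminus B$ receives a token at $\pb$, hence $|T\setminus B|\le rt$.

Split $T\setminus B$ into $r$ possibly empty groups of size at most $t$. Let opponent $j$ give a token to each element of the $j$-th group, and her remaining tokens to other alternatives outside $B\cup\{u\}$. This is possible because $n-|B|-1\ge t$. The resulting profile is in $\omega_B$, has level $0$, and satisfies $\pi'(u)=0$. It is harmful by Lemma \ref{basic}$(ii)$.
\end{proof}

\begin{lemma}\label{mixed}
If $B\cap T\ne\varnothing$, $B\not\subseteq T$ and $|B|<k$, then $\omega_B$ contains a harmful profile.
\end{lemma}

\begin{proof}
Let $x=\max B>k$. By Lemma \ref{basic}$(i)$, $v'_x>v_x$. Since $v'$ is a rearrangement of $v$, there is $g$ with $v'_g\le v_x<v_g$. We have $v_x\le\mu$, so Lemma \ref{relieve} applies if $v_g>\mu$. We may therefore assume that
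\[
\alpha\le v_x<v_g\le\mu\le\beta.
\]
It follows that $\delta=1$, $x=y$, $v_g=\mu=\beta$ and $v'_g\le\alpha$. In particular, $B\setminus T=\{y\}$. Let $b=|B\cap T|$. We distinguish two cases.

Assume first that $b=1$. Then $B=\{a,y\}$ and $k\ge3$. Since $c(y)=\beta-\alpha$ lies strictly between $0$ and $\beta$, alternative $y$ receives an $\alpha$-token $\tau$. An opponent who gives $h$ tokens to $\{a,y,g\}$ spares $k-3+h\ge h$ alternatives outside that set. So we can move every token on $\{a,y,g\}$ other than $\tau$ to an alternative outside that set, and then move $\tau$ to $a$. Now $\pi(a)=\pi(y)=\alpha$, $\pi(g)=\beta$, and $\pi>\beta$ elsewhere. The resulting profile is in $\omega_B$, has level $\alpha$, and satisfies $\pi'(g)\le\alpha$. It is harmful by Lemma \ref{basic}$(ii)$.

Assume next that $b\ge2$. By Lemma \ref{basic}$(i)$, $U\cap B=\varnothing$ and $|U|\ge b-1\ge1$. If some $u\in U$ has $v_u>\beta$, then Lemma \ref{relieve} applies. So we may assume that $U\subseteq E$, which gives $|E|\ge b-1$.

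We claim that some alternative outside $B$ receives a small token at $\pb$. Suppose not. The elements of $(T\setminus B)\cup E$ are not winners and the level is $\beta$, so each of them receives a token, which must be large. Hence $rs\ge k-b+|E|\ge k-1$, and
\[
r(t+s)=r(t-s)+2rs\ge4+2(k-1)>2k+\delta .
\]
This contradicts the failure of \eqref{star}, and the claim is proved.

Fix $u\in U$. We may assume that $u$ itself receives a small token. Indeed, otherwise $u$ receives a large token, and some $\ell\notin B\cup\{u\}$ receives a small one. Exchange $u$ and $\ell$ in the preferences of all the opponents. Afterwards $c(\ell)>\beta$ and $\pi(u)=\beta+c(u)>\beta$, so the profile is still in $\omega_B$ with level $\beta$.

Now keep one small token on $u$ and relieve $u$ of all the others. Then $\pi(u)>\beta$ and $\pi'(u)=c(u)\le\beta$. The resulting profile is in $\omega_B$, and it is harmful by Lemma \ref{basic}$(ii)$.
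\end{proof}

\begin{lemma}\label{big}
If $|B|\ge k$ and none of {\rm(E1)}, {\rm(E2)} and {\rm(E3)} holds, then $\omega_B$ contains a harmful profile.
\end{lemma}

\begin{proof}
Since $|B|\ge2$, Lemma \ref{count} gives $B\cap T\ne\varnothing$. By Lemma \ref{basic}$(i)$, $k\le|B|\le t+1$. As \eqref{star} fails, we have
\[
r(t+s)\le2k-1+\delta\le2t+2 .
\]
If $r\ge3$, this forces $r=3$, $t=2$, $k=3$, $s=0$ and $\delta=1$. If $r=2$, it gives $k-1\le t\le t+s\le k-1+\delta$. Note that $s=1$ implies $t\ge3$. Once (E1)--(E3) are removed, we are left with $\delta=1$ and one of the three cases below.

\medskip
\noindent\emph{Case 1: $r=3$, $k=3$, $t=2$, $s=0$.} Here $|B|=3$. By Lemma \ref{basic}$(i)$, $5\notin B$, and $B\setminus\{a\}$ fills the last two positions of $q'$. Hence $v'_5=0$.

If $B=T$, give the three $\beta$-tokens to $4$ and one $\alpha$-token to each element of $T$. Otherwise $B=(T\setminus\{x\})\cup\{4\}$ for some $x\in T$. In that case, give the three $\beta$-tokens to $x$ and one $\alpha$-token to each element of $(T\setminus\{x\})\cup\{5\}$. Either way, we get a profile in $\omega_B$ with level $\alpha$ and $\pi'(5)\le\alpha$. It is harmful by Lemma \ref{basic}$(ii)$.

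\medskip
\noindent\emph{Case 2: $r=2$, $t=k-1$, $s=1$, $k\ge6$.} Here $|B|=k$ and $|E|=k-3$. By Lemma \ref{basic}$(i)$, $n\notin B$, and $B\setminus\{a\}$ fills the last $t$ positions of $q'$. Hence $v'_n=0$.

Suppose that $B=T$. There are $2t=n-1$ tokens, and $2k-6\ge k$ of them are $\beta$-tokens. Give exactly one token to each alternative other than $n$, in such a way that the elements of $T$ receive $\beta$-tokens and $y$ receives a large token. Then $\pi=\beta$ on $T$, $\pi>\beta$ elsewhere, and $\pi'(n)=0$. This profile is harmful by Lemma \ref{basic}$(ii)$.

Suppose that $B\ne T$. Then $B\not\subseteq T$, so $\mu>0$. By Lemma \ref{basic}$(i)$, an element of $B\cap E$ must be last in $q'$. Hence $|B\cap E|\le1$ and $|B\cap T|\ge k-2$. At $\pb$, every $x\in B\cap T$ has $c(x)=\mu>0$. An opponent has at most $k-3$ tokens of any given value, so the tokens on $B\cap T$ cannot all have the same owner. Thus both opponents give a token to $B$, and so both spare an alternative outside $B$. Lemma \ref{relieve} applies with $g=n$.

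\medskip
\noindent\emph{Case 3: $r=2$, $t=k\ge3$, $s=0$.} There are exactly $n$ tokens, all of them small, and $|E|=k-1\ge2$. By Lemma \ref{basic}$(i)$, $B\subseteq T\cup\{y\}$. So $|B\cap T|\ge k-1\ge2$, and there is $u\in U$, with $u\notin B$.

Suppose that $B=T$. Give exactly one token to each alternative, with both $\alpha$-tokens going to elements of $E$. Then $\pi=\beta$ on $T$, $\pi>\beta$ elsewhere, and $\pi'(u)=c(u)\le\beta$. This profile is harmful by Lemma \ref{basic}$(ii)$.

Suppose that $y\in B$, so that $u\in E$ and $\mu>0$. If $\mu=\beta$, then every alternative receives a token at $\pb$, and hence exactly one. This gives $\pi'(u)\le\beta$, so $\pb$ is harmful, a contradiction. Therefore $\mu<\beta$, and every element of $B\cap T$ receives an $\alpha$-token. It follows that $|B\cap T|=2$ and $|B|=k=3$, and that each opponent gives her $\alpha$-token to $B$. So both spare an alternative outside $B$, and Lemma \ref{relieve} applies with $g=u$.
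\end{proof}

\subsection{Proofs of Theorems \ref{main} and \ref{complete}}

\begin{proposition}\label{full}
Assume that $k\ge2$. Then $F$ is $\K$-strategy-proof if and only if $mt\le n-2$.
\end{proposition}

\begin{proof}
Let $mt\le n-2$. Whatever the reports are, at least two alternatives receive no penalty from anybody. So at every profile $\min\pi=\min\pi'=0$, the set $B$ of winners lies in $T$, and the set $C$ of new winners has at least two elements. If the profile is favourable, then $C\subseteq T$. By \eqref{top}, $\pi$ vanishes on $C$, so $C\subseteq B$. Together with $\max C\le\min B$, this gives $|C|=1$, a contradiction.

Let $mt\ge n-1$, that is, $rt\ge k-1$. Since $n-2\ge t$, there is a profile in which all opponents spare $1$ and $2$, and each of $3,\dots,k+1$ receives a token. Its set of winners is $\{1,2\}$. If $q'$ exchanges $2$ and $k+1$, then $1$ is the only new winner, so the profile is favourable.
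\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part $(i)$ follows from Theorem \ref{known}$(i)$--$(ii)$ and Propositions \ref{un23} and \ref{un33}. Part $(ii)$ is Theorem \ref{known}$(iii)$.

For $(iii)$, apply Proposition \ref{two} if $t\ge k-1$. If $t\le k-2$, then $2t\le n-2$, and Proposition \ref{full} applies.

For $(iv)$, sufficiency is given by Propositions \ref{suff} and \ref{exc}. If \eqref{star} and (E1)--(E3) all fail, then Lemmas \ref{pure}, \ref{mixed} and \ref{big} cover every possible $B$. They show that, for every $q'$, a set $\omega_B$ containing a favourable profile also contains a harmful one. Hence $F$ is \OK-strategy-proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complete}]
If $k\ge2$, the last two conditions in the statement cannot hold, and Proposition \ref{full} gives the result. If $k=1$, the first condition cannot hold. In that case, apply Theorem \ref{main}$(i)$, Theorem \ref{known}$(ii)$ and Proposition \ref{un33}.
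\end{proof}

\section*{References}
\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{2mm}

Berzi, R., Bubboloni, D., Gori, M., 2025. Manipulation of social choice correspondences under incomplete information. arXiv:2503.23141.

Brandt, F., 2015. Set-monotonicity implies Kelly-strategyproofness. Social Choice and Welfare 45, 793--804.

Conitzer, V., Walsh, T., Xia, L., 2011. Dominating manipulations in voting with partial information. In: Proceedings of AAAI 2011, 638--643.

Endriss, U., Obraztsova, S., Polukarov, M., Rosenschein, J.S., 2016. Strategic voting with incomplete information. In: Proceedings of IJCAI 2016, 236--242.

Gibbard, A., 1973. Manipulation of voting schemes: A general result. Econometrica 41, 587--601.

Gori, M., 2021. Manipulation of social choice functions under incomplete information. Games and Economic Behavior 129, 350--369.

Kelly, J.S., 1977. Strategy-proofness and social choice functions without singlevaluedness. Econometrica 45, 439--446.

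Reijngoud, A., Endriss, U., 2012. Voter response to iterated poll information. In: Proceedings of AAMAS 2012, 635--644.

Satterthwaite, M.A., 1975. Strategy-proofness and Arrow's conditions: Existence and correspondence theorems for voting procedures and social welfare functions. Journal of Economic Theory 10, 187--217.

\endgroup
\end{document}
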